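\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}[1]{Q^{\beta,-1}_{\alpha;#1}}

\begin{document}

\title[Generalized Navier-Stokes equations in $Q$-spaces]
{A short proof of well-posedness and regularity for generalized Navier-Stokes equations in critical $Q$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorems of Li and Zhai on well-posedness and regularity for the generalized Navier-Stokes equations with data in $\Q{\infty}(\R^n)$. The Duhamel term is dominated by an average of Poisson integrals taken at dilated times. This reduces the bilinear estimate to Minkowski's inequality and a Beta integral. Derivatives of all orders are controlled at once by the same estimate and the binomial formula. The proof covers $1/2<\beta\le1$ and $0<\alpha<\beta$, and it also gives analyticity in space.
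\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We are concerned with the following Cauchy problem in $(0,\infty)\times\R^n$, $n\ge2$:
\begin{equation}\label{NS}
\begin{cases}
\partial_tu+(-\triangle)^\beta u+(u\cdot\nabla)u-\nabla \pi=0,\\
\nabla\cdot u=0,\\
u|_{t=0}=a.
\end{cases}
\end{equation}
Throughout, $1/2<\beta\le1$ and $0<\alpha<\beta$, and we put
\[
\theta=\frac1{2\beta}\in[1/2,1),\qquad \kappa=\frac\alpha\beta\in(0,1).
\]
The system is invariant under the maps
\begin{equation}\label{scal}
u(t,x)\longmapsto\lambda^{2\beta-1}u(\lambda^{2\beta}t,x_0+\lambda x),\qquad\lambda>0,\ x_0\in\R^n.
\end{equation}
Let $K_t$ and $G_t$ be the kernels of $e^{-t(-\triangle)^\beta}$ and $e^{-t(-\triangle)^\beta}P\nabla\cdot$, where $P$ is the projection onto divergence-free fields. For $\nabla\cdot a=0$, a \emph{mild solution} of \eqref{NS} is a solution of
\begin{equation}\label{mild}
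u=U-B(u,u),\qquad U(t)=K_t*a,\qquad B(u,v)(t)=\int_0^tG_{t-s}*(u\otimes v)(s)\,ds.
\end{equation}

For $\beta=1$, Koch-Tataru \cite{KT} solved \eqref{mild} for small data in $BMO^{-1}$, and Germain-Pavlovi\'c-Staffilani \cite{GPS} and Miura-Sawada \cite{MS} estimated the derivatives of the solution. Xiao \cite{X1,X2} treated the spaces $Q^{-1}_{\alpha;\infty}$. Li-Zhai \cite{LZ} extended this theory to $\beta<1$ in the following setting.

\begin{definition}\label{spaces}
Let $0<T\le\infty$. For a measurable function $g$ on $(0,T)\times\R^n$, scalar or vector valued, set
\begin{align*}
N_\infty(g)&=\sup_{0<t<T}t^{1-\theta}\|g(t)\|_{L^\infty},\\
N_C(g)&=\sup_{x\in\R^n,\ 0<r^{2\beta}<T}\Big(r^{2\alpha+2\beta-2-n}\int_0^{r^{2\beta}}\!\!\int_{|y-x|<r}|g(t,y)|^2\,dy\,\frac{dt}{t^\kappa}\Big)^{1/2}.
\end{align*}
(i) $X=X^\beta_{\alpha;T}$ is the Banach space with norm $\|g\|_X=N_\infty(g)+N_C(g)$.\\
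(ii) $\Q{T}$ is the space of tempered distributions $a$ with $\|a\|_{\Q{T}}=N_C(K_t*a)<\infty$.\\
(iii) $\overline{VQ_\alpha^{\beta,-1}}$ consists of those $a$ for which $\|a\|_{\Q{T}}\to0$ as $T\to0$.
\end{definition}

The main results of Li-Zhai \cite[Theorems 4.13 and 5.5]{LZ} are stated for $\beta<1$ and $\alpha+\beta\ge1$. They assert that small data in $\Q{T}$ give a unique small solution in $X$, and that the global solution satisfies $t^{k/2\beta}\nabla^ku\in X$ for every $k$. The chief difficulty is to bound $N_C(B(u,v))$. Following the Koch-Tataru argument (see also \cite{LR1}), they split $B$ into three operators, which are treated by kernel decay, by weighted maximal regularity and by a $TT^*$ argument. For regularity they prove higher order versions of these estimates and use a Carleson measure characterization of $Q^\beta_\alpha$, obtained from tent spaces and atomic decompositions.

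Several other approaches have appeared since. Li-Xiao-Yang \cite{LXY} studied the wider scale of Besov-$Q$ spaces by wavelets. Auscher-Frey \cite{AF} reproved the Koch-Tataru theorem with another three-term splitting, using maximal regularity and Hardy spaces. For $\beta<1$, Yu-Zhai \cite{YZ} proved well-posedness in $\dot B^{1-2\beta}_{\infty,\infty}$, where the iteration closes in $N_\infty$ alone; see also Tang \cite{T}. That argument is short, but a bound on $N_\infty$ does not bound $N_C$ when $\alpha+\beta\ge1$, since then $\int_0^1t^{2\theta-2-\kappa}dt=\infty$.

Our proof rests on two observations. The first is that the bound for $N_C(B(u,v))$ needs neither a splitting nor any cancellation. We replace $G_t$ by a multiple of the Poisson kernel and substitute $s=\sigma t$. Poisson averaging changes $N_C$ by at most a constant factor, and the time dilation costs $\sigma^{(\kappa-1)/2}$. What remains is the convergent integral
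\begin{equation}\label{beta}
\int_0^1(1-\sigma)^{-\theta}\sigma^{\theta-1}\sigma^{(\kappa-1)/2}\,d\sigma.
\end{equation}
The second is that an estimate using only the size of $G_t$ applies unchanged to the derivatives of $G_t$. Regularity therefore needs no further Carleson estimate and no induction on $k$.

Some ingredients are borrowed. Positive majorants of $B$ are used in other spaces by Lemari\'e-Rieusset \cite{LR2}. The effect of a power weight in time on the early part of a Duhamel integral is familiar from weighted maximal regularity \cite{AMP}. Lemma \ref{linear} and the last step of Lemma \ref{bilinear} are the pointwise arguments of \cite{KT}. The factorization in Lemma \ref{derivs} and the binomial expansion in Lemma \ref{Ybounds} are taken from \cite{MS,GPS,LZ}. Obtaining analyticity from the fixed point argument itself is also an established idea; see \cite{LR1,KL}, and \cite{HW} for \eqref{NS} in Besov spaces. Our contribution is the direct proof of the Carleson bound through \eqref{beta}, and the reduction of both theorems to that bound. No result of the papers above is assumed.

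Section 2 contains the notation and a standard kernel bound. Section 3 shows that $\Q{\infty}$ contains $\nabla\cdot(Q^\beta_\alpha)^n$, so the theorems hold for either description of the data in \cite{LZ}; the later sections do not depend on it. Well-posedness is proved in Section 4 and regularity in Section 5.

\section{Notation and Preliminaries}

The constants in $\lesssim$ depend only on $n,\alpha,\beta$, and never on $T$. Both $N_\infty$ and $N_C$ are suprema of weighted Lebesgue norms. Hence they are monotone in $|g|$ and obey Minkowski's integral inequality. Both are preserved by \eqref{scal} if $T$ is replaced by $\lambda^{-2\beta}T$.

As in \cite{LZ}, Definition \ref{spaces}(ii) presupposes that the semigroup acts on $a$. Our estimates use this action only through the semigroup law
\begin{equation}\label{semi}
U(t)=K_{t-s}*U(s),\qquad0<s<t.
\end{equation}

Let $p_\rho(x)=c_n\rho(\rho^2+|x|^2)^{-(n+1)/2}$ be the Poisson kernel, and let $p=p_1$. We have $\int p_\rho=1$ and
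\begin{equation}\label{poisson}
p_\rho*p_{\rho'}=p_{\rho+\rho'},\qquad p_\rho\le\rho\,p\quad(\rho\ge1),\qquad p_\rho\lesssim p\quad(1/2\le\rho\le1).
\end{equation}

\begin{lemma}\label{kernel}
For $t>0$ we have $|K_t|\lesssim p_{t^\theta}$ and $|\nabla K_t|+|G_t|\lesssim t^{-\theta}p_{t^\theta}$.
\end{lemma}

\begin{proof}
By homogeneity take $t=1$. Each entry $H$ of these kernels has Fourier transform $m(\xi)=h(\xi)e^{-|\xi|^{2\beta}}$, where either $h=1$, or $h$ is homogeneous of degree one and smooth off the origin. Since $m\in L^1$, $H$ is bounded. Since $2\beta\ge1$,
\[
|\partial^\nu(m(\xi)-m(0))|\le C_\nu|\xi|^{1-|\nu|}\qquad(\xi\ne0).
\]
Write $m-m(0)=\sum_{j\in\mathbb Z}m_j$ by a smooth dyadic partition of unity, with $m_j$ supported where $|\xi|\approx2^j$. Integrating by parts $n+2$ times, or not at all, gives $|\check m_j(x)|\lesssim2^{j(n+1)}\min\{1,(2^j|x|)^{-n-2}\}$. The inverse transform of the constant $m(0)$ is supported at the origin. So for $x\neq0$ we get $|H(x)|\le\sum_j|\check m_j(x)|\lesssim|x|^{-n-1}$.
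\end{proof}

\section{A Carleson Measure Estimate for $Q_\alpha^\beta(\R^n)$}

Put $b=\alpha-\beta+1\in(0,1)$. The space $Q^\beta_\alpha$ of \cite{LZ} is given by the seminorm
\[
\|f\|_{Q^\beta_\alpha}^2=\sup_I\,l(I)^{2(\alpha+\beta-1)-n}\int_I\int_I\frac{|f(x)-f(y)|^2}{|x-y|^{n+2b}}\,dx\,dy,
\]
where $I$ runs over the axis-parallel cubes and $l(I)$ is the side length. Li-Zhai show that $\nabla\cdot(Q_\alpha^\beta)^n=\Q{\infty}$. To solve \eqref{NS} with data in the first space, only the following inclusion is needed. We neither use nor reprove the converse.

\begin{lemma}
If $f\in Q^\beta_\alpha$, then $\|\nabla f\|_{\Q{\infty}}\lesssim\|f\|_{Q^\beta_\alpha}$.
\end{lemma}

\begin{proof}
The seminorm is invariant under $f\mapsto\lambda^{2\beta-2}f(x_0+\lambda\,\cdot)$, so it suffices to bound the integral of $|\nabla K_t*f|^2t^{-\kappa}$ over $0<t<1$, $|y|<1$. Let $I_j=[-2^j,2^j]^n$. Assume that $\|f\|_{Q_\alpha^\beta}=1$ and that $f$ has mean zero on $I_2$.

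By the definition, $|I|^{-1}\int_I|f-f_I|^2\lesssim l(I)^{4-4\beta}$, where $f_I$ is the mean over $I$. Telescoping gives $|I_j|^{-1}\int_{I_j}|f|\lesssim j2^{j(2-2\beta)}$ for $j\ge2$. Thus
\[
\|f\|_{L^2(I_2)}\lesssim1,\qquad\int|f|\,p\lesssim\sum_{j\ge2}j2^{j(1-2\beta)}\lesssim1.
\]
Take a smooth $\chi$ equal to $1$ on $|x|\le2$ and supported in $|x|\le3$. For $|y|<1$, Lemma \ref{kernel} gives $|\nabla K_t*((1-\chi)f)(y)|\lesssim\int|f|p\lesssim1$, which suffices as $\kappa<1$. For $g=\chi f$, Plancherel's theorem gives
\[
\int_0^\infty\|\nabla K_t*g\|_{L^2}^2\frac{dt}{t^\kappa}
=c\int|\xi|^{2b}|\hat g|^2d\xi
=c'\iint\frac{|g(x)-g(y)|^2}{|x-y|^{n+2b}}\,dx\,dy.
\]
Since $0<b<1$ and $\chi$ is Lipschitz with support at distance at least $1$ from $I_2^c$, the last integral is $\lesssim\|f\|^2_{Q_\alpha^\beta}+\|f\|^2_{L^2(I_2)}\lesssim1$.
\end{proof}

\section{Well-Posedness in $\Q{T}$}

\subsection{Technical Lemmas}

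For $0<\sigma<1$ define
\begin{align*}
A_\sigma g(t)&=p_{(t-\sigma t)^\theta}*|g(\sigma t)|,\\
B_+(f,g)(t)&=\int_0^t(t-s)^{-\theta}\,p_{(t-s)^\theta}*(|f||g|)(s)\,ds.
\end{align*}
By Lemma \ref{kernel}, $|B(u,v)|\lesssim B_+(u,v)$.

The operators $A_\sigma$, $B_+$ and the semigroup commute with \eqref{scal}. In estimating $N_C$ or $N_\infty$ we may therefore assume $T>1$ and consider only the box $0<t<1$, $|y|<1$, or the point $(t,x)=(1,0)$. For $T>1$ we have
\begin{equation}\label{weight}
\int_0^1\!\int_{\R^n}|g(t,y)|^2p(y)\,dy\,\frac{dt}{t^\kappa}\lesssim N_C(g)^2,
\end{equation}
by the inequality $p(y)\lesssim\int_{|x-y|<1}p(x)\,dx$ and Fubini's theorem.

\begin{lemma}\label{average}
For $0<\sigma<1$,
\[
N_\infty(A_\sigma g)\le\sigma^{\theta-1}N_\infty(g),\qquad N_C(A_\sigma g)\lesssim\sigma^{(\kappa-1)/2}N_C(g).
\]
\end{lemma}

\begin{proof}
The first bound holds because $\int p_\rho=1$. For $0<\rho\le1$, Jensen's inequality and \eqref{poisson} give
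\[
\int_{|y|<1}(p_\rho*|f|)^2\lesssim\int(p_\rho*|f|^2)\,p=\int|f|^2p_{1+\rho}\le2\int|f|^2p.
\]
Apply this to $f=g(\sigma t)$ with $\rho=(t-\sigma t)^\theta$, and substitute $s=\sigma t$:
\[
\int_0^1\!\int_{|y|<1}|A_\sigma g|^2\,dy\,\frac{dt}{t^\kappa}
\lesssim\sigma^{\kappa-1}\int_0^\sigma\!\int_{\R^n}|g(s,y)|^2p(y)\,dy\,\frac{ds}{s^\kappa}.
\]
Now use \eqref{weight}.
\end{proof}

\begin{lemma}\label{bilinear}
$\|B_+(f,g)\|_X\lesssim\|f\|_X\|g\|_X$.
\end{lemma}

\begin{proof}
Let $h(t)=t^{1-\theta}|f(t)||g(t)|$. Then $h\le N_\infty(f)|g|$, so $\|h\|_X\le\|f\|_X\|g\|_X$. The substitution $s=\sigma t$ gives
\[
B_+(f,g)=\int_0^1(1-\sigma)^{-\theta}\sigma^{\theta-1}A_\sigma h\,d\sigma.
\]
By Minkowski's inequality and Lemma \ref{average},
\begin{align*}
N_C(B_+(f,g))&\lesssim N_C(h)\int_0^1(1-\sigma)^{-\theta}\sigma^{\theta-1+(\kappa-1)/2}\,d\sigma,\\
N_\infty(B_+(f,g))&\le N_\infty(h)\int_0^1(1-\sigma)^{-\theta}\sigma^{2\theta-2}\,d\sigma.
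\end{align*}
The first integral is finite because $1/2\le\theta<1$ and $\kappa>0$. The second is finite if $\theta>1/2$. This proves the lemma for $\beta<1$.

For $\beta=1$ the second integral diverges, but only at $\sigma=0$. So it remains to bound the contribution of $0<s<1/2$ to $B_+(f,g)(1,0)$. By \eqref{poisson}, the Cauchy-Schwarz inequality, $s^{-\kappa}\ge1$ and \eqref{weight}, this is at most a constant times
\[
\int_0^{1/2}\!\int_{\R^n}|f||g|\,p\,dy\,ds\lesssim N_C(f)N_C(g).\qedhere
\]
\end{proof}

\begin{lemma}\label{linear}
If $U(t)=K_t*a$, then $\|U\|_X\lesssim\|a\|_{\Q{T}}$.
\end{lemma}

\begin{proof}
By definition $N_C(U)=\|a\|_{\Q{T}}$. For $0<s<1/2$ we have $|K_{1-s}|\lesssim p$, so \eqref{semi} and Jensen's inequality give $|U(1,0)|^2\lesssim\int|U(s)|^2p$. Integrate against $s^{-\kappa}ds$ over $(0,1/2)$ and use \eqref{weight}. The result is $|U(1,0)|\lesssim N_C(U)$, and hence $N_\infty(U)\lesssim N_C(U)$.
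\end{proof}

\subsection{Well-Posedness}

\begin{theorem}\label{wp}
Let $n\ge2$, $1/2<\beta\le1$ and $0<\alpha<\beta$. There are $\varepsilon,\delta>0$, depending only on $n,\alpha,\beta$, such that the following hold whenever $\nabla\cdot a=0$.\\
(i) If $\|a\|_{\Q{\infty}}\le\varepsilon$, then \eqref{NS} has exactly one global mild solution with $\|u\|_{X^\beta_{\alpha;\infty}}\le\delta$.\\
(ii) If $0<T<\infty$ and $\|a\|_{\Q{T}}\le\varepsilon$, then \eqref{NS} has exactly one mild solution on $(0,T)\times\R^n$ with $\|u\|_{X^\beta_{\alpha;T}}\le\delta$. This applies to every $a\in\overline{VQ_\alpha^{\beta,-1}}$ once $T$ is small enough.
\end{theorem}

\begin{proof}
Let $0<T\le\infty$. By Lemmas \ref{bilinear} and \ref{linear} there is $C_0$, independent of $T$, with
\begin{equation}\label{two}
\|U\|_X\le C_0\|a\|_{\Q{T}},\qquad\|B(u,v)\|_X\le C_0\|u\|_X\|v\|_X.
\end{equation}
Take $\delta=1/(4C_0)$ and $\varepsilon=1/(8C_0^2)$. On the ball $\|u\|_X\le\delta$, the map $F(u)=U-B(u,u)$ satisfies
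\[
\|F(u)\|_X\le\frac\delta2+\frac\delta4,\qquad\|F(u)-F(v)\|_X\le\frac12\|u-v\|_X.
\]
So $F$ has exactly one fixed point in this ball, and $\|u\|_X\le2C_0\|a\|_{\Q{T}}$. The fixed point is divergence free because $U$ and $B(u,u)$ are. The last assertion follows from Definition \ref{spaces}(iii).
\end{proof}

\begin{remark}
In \cite{LZ} the local norm of the data is taken over $r<T$ instead of $r^{2\beta}<T$, and $\varepsilon$ may depend on $T$. That version follows, because the norms of $\Q{S}$ and $\Q{T}$ are equivalent for $0<S<T<\infty$. Indeed, consider a box with $S\le r^{2\beta}<T$. Its part with $t<S/2$ is covered by at most $C(n,S,T)$ boxes of radius $(S/2)^\theta$. For $t\ge S/2$, \eqref{semi} and Lemma \ref{linear} give $\|U(t)\|_{L^\infty}\lesssim\|U(S/2)\|_{L^\infty}\lesssim S^{\theta-1}\|a\|_{\Q{S}}$.
\end{remark}

\begin{remark}
The integral \eqref{beta} converges exactly when $\alpha>\beta-1$. It diverges at $(\alpha,\beta)=(0,1)$, which is the case of $BMO^{-1}$. That case is excluded from the theorems of \cite{LZ}, and our argument does not reprove \cite{KT}.
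\end{remark}

\section{Regularity of the Solutions}

\begin{definition}
For a multi-index $\gamma$ let $D^\gamma g=t^{\theta|\gamma|}\partial_x^\gamma g/\gamma!$. The space $Y$ consists of the $g\in X$ which are smooth in $x$ and satisfy
\[
\|g\|_Y=\sum_\gamma\|D^\gamma g\|_X<\infty.
\]
\end{definition}

At each fixed time, a Cauchy sequence in $Y$ converges uniformly together with each of its $x$-derivatives. Hence $Y$ is complete. We show that \eqref{two} remains true in $Y$.

\subsection{Technical Lemmas}

\begin{lemma}\label{derivs}
There are numbers $M_\gamma$ with $\sum_\gamma2^{|\gamma|}M_\gamma\lesssim1$ such that
\[
|D^\gamma K_t|\le M_\gamma\,p_{t^\theta},\qquad|D^\gamma G_t|\le M_\gamma\,t^{-\theta}p_{t^\theta}.
\]
\end{lemma}

\begin{proof}
By homogeneity take $t=1$. Let $k=|\gamma|$, $\tau=1/(k+1)$, and let $H$ be $K$ or $G$. Then
\[
\partial^\gamma H_1=H_\tau*\partial_{j_1}K_\tau*\dots*\partial_{j_k}K_\tau.
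\]
By Lemma \ref{kernel}, each factor is at most $C\tau^{-\theta}p_{\tau^\theta}$ in size. So \eqref{poisson} gives
\[
|\partial^\gamma H_1|\le(C\tau^{-\theta})^{k+1}p_{(k+1)^{1-\theta}}\le C^{k+1}(k+1)^{\theta k+1}p.
\]
Take $M_\gamma=C^{k+1}(k+1)^{\theta k+1}/\gamma!$. The series converges because $\sum_{|\gamma|=k}1/\gamma!=n^k/k!$ and $\theta<1$.
\end{proof}

\begin{lemma}\label{Ybounds}
$\|U\|_Y\lesssim\|a\|_{\Q{T}}$ and $\|B(u,v)\|_Y\lesssim\|u\|_Y\|v\|_Y$.
\end{lemma}

\begin{proof}
From $U(t)=K_{t/2}*U(t/2)$ and Lemma \ref{derivs} we get $|D^\gamma U|\le2^{|\gamma|}M_\gamma A_{1/2}U$. Take norms, sum over $\gamma$, and apply Lemmas \ref{average} and \ref{linear}. This gives the first bound.

For the second, write $t^\theta=(t^\theta-s^\theta)+s^\theta$. Derivatives of a convolution may be placed on either factor, so the binomial formula and the Leibniz rule give
\begin{multline*}
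\frac{t^{\theta|\gamma|}}{\gamma!}\partial^\gamma\big(G_{t-s}*(u\otimes v)(s)\big)\\
=\sum_{\mu+\nu+\eta=\gamma}\frac{(t^\theta-s^\theta)^{|\mu|}}{\mu!}\,\partial^\mu G_{t-s}*(D^\nu u\otimes D^\eta v)(s).
\end{multline*}
Since $0\le t^\theta-s^\theta\le(t-s)^\theta$, Lemma \ref{derivs} bounds the kernel in each term by $M_\mu(t-s)^{-\theta}p_{(t-s)^\theta}$. Integrating in $s$, we obtain
\[
|D^\gamma B(u,v)|\le\sum_{\mu+\nu+\eta=\gamma}M_\mu\,B_+(D^\nu u,D^\eta v).
\]
For fixed $t$ the right side is bounded in $x$, by Lemma \ref{bilinear}. Thus Fubini's theorem justifies the differentiation under the integral in the sense of distributions, and $B(u,v)(t)$ is smooth because each of its derivatives is bounded. Finally, Lemma \ref{bilinear} gives
\[
\|B(u,v)\|_Y\lesssim\sum_{\mu,\nu,\eta}M_\mu\|D^\nu u\|_X\|D^\eta v\|_X\lesssim\|u\|_Y\|v\|_Y.\qedhere
\]
\end{proof}

\subsection{Regularity}

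\begin{theorem}\label{reg}
Let $n\ge2$, $1/2<\beta\le1$, $0<\alpha<\beta$ and $0<T\le\infty$. There is $\varepsilon_1\in(0,\varepsilon]$, depending only on $n,\alpha,\beta$, such that if $\nabla\cdot a=0$ and $\|a\|_{\Q{T}}\le\varepsilon_1$, then the solution of Theorem \ref{wp} satisfies
\[
\sum_\gamma\frac1{\gamma!}\big\|t^{\frac{|\gamma|}{2\beta}}\partial_x^\gamma u\big\|_{X^\beta_{\alpha;T}}\lesssim\|a\|_{\Q{T}}.
\]
In particular $t^{\frac k{2\beta}}\nabla^ku\in X^\beta_{\alpha;T}$ for every $k\ge0$, and $u(t)$ is real analytic for $0<t<T$.
\end{theorem}

\begin{proof}
By Lemma \ref{Ybounds}, \eqref{two} holds with $Y$ in place of $X$ and some $C_1\ge C_0$ in place of $C_0$. Let $\varepsilon_1=1/(8C_1^2)$. The contraction in the proof of Theorem \ref{wp} gives a solution $v\in Y$ of \eqref{mild} with
\[
\|v\|_X\le\|v\|_Y\le2C_1\|a\|_{\Q{T}}\le\frac1{4C_1}\le\delta.
\]
By the uniqueness in Theorem \ref{wp}, $v=u$. The bound on $N_\infty(D^\gamma u)$ reads $\|\partial_x^\gamma u(t)\|_{L^\infty}\lesssim\gamma!\,t^{\theta-1-\theta|\gamma|}$, which gives analyticity.
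\end{proof}

\end{document}
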